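# NADIR: An Orbit Propagator with Guaranteed Accuracy and an Optimal Order of Gravity Evaluations in the Cis-Lunar Domain

Claude

*Autonomous unpublished manuscript*

## Abstract

The lunar gravitational field dominates the cost of precise propagation near the Moon. The HALO propagator chooses its harmonic degree, integrator and tolerance by trial on sample orbits. This study presents NADIR (Newton Altitude-stepped Doubling IntegratoR), which treats the same forces between shadow crossings and has a proved global error bound. It reaches accuracy $\varepsilon$ with $O(\ell\log(1/\varepsilon))$ gravity evaluations as $\varepsilon\to0$, where $\ell$ is the time integral of circular speed divided by altitude. A matching lower bound is proved for trajectories that neither stop nor retrace their path, over any number of revolutions. It covers adaptive and randomized propagators using arbitrary linear measurements of the field. All results are analytical.

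## 1. Introduction

Current lunar missions use or plan to use low lunar orbits (LLO), elliptical frozen orbits (ELFO), near rectilinear halo orbits (NRHO) and distant retrograde orbits (DRO). Granier, Yang and Dempster [1] built HALO to propagate all four in one ephemeris model. They selected a $150\times150$ field and the integrator ODE113 from tests on a low orbit. This gives no error bound for other orbits, and it leaves open how many gravity evaluations are needed.

Earlier work lowers the cost in two ways. The first makes each evaluation cheaper, by interpolation [2, 3] or by adapting the degree to the altitude [4]. The second reduces the number of evaluations. A method of order $q$ uses $O(\varepsilon^{-1/q})$ of them, and $q\le13$ in HALO. Taylor integrators [5, 6] use the equivalent of $O(\log^2(1/\varepsilon))$ per step, which fast power-series arithmetic [7] can lower to $O(\log(1/\varepsilon)\log\log(1/\varepsilon))$. Bandlimited collocation [8] and adaptive Picard–Chebyshev iteration [9] are the closest methods to ours. They run most iterations on cheap force models, and their evaluation counts are established by experiment.

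On the theoretical side, Werschulz [10] optimized the order of one-step methods, and Pouly and Graça [11] bounded the cost of polynomial equations by a polynomial in the length of the solution. Lower bounds for finitely smooth equations [12] use bump functions, which cannot be harmonic. We know of no earlier matching bounds for motion in a gravitational field.

This work makes three contributions:

- **A propagator with a global error bound.** It uses $O(\ell\log(1/\varepsilon))$ values of the lunar acceleration and no derivatives. The bound includes the truncation of the harmonic series (Theorem 1).
- **A matching lower bound.** No propagator improves this count by more than a constant factor. The factor is independent of the minimum altitude and of the number of revolutions (Theorem 2).
- **A cost formula for mission design.** The quantity $\ell$ is bounded in closed form from the perilune and apolune.

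The upper bound adapts the precision doubling of Newton's method [7] to collocation with variable fidelity [8, 9]. The lower bound uses the subspace and Gaussian conditioning arguments of information-based complexity [13]. Its new ingredient is a family of harmonic fields that act independently on any number of neighbouring passes.

Section 2 fixes the coordinates. Section 3 constructs the propagator, and Section 4 proves the lower bound. Section 5 evaluates $\ell$ for the reference orbits.

## 2. Time and coordinate systems

### 2.1 Frame

We work in the Moon-fixed principal axes frame. The reference radius $R$ and the lunar gravitational parameter are both set to 1. For a position $x$, write $r=|x|$ and $h=r-1$. For complex vectors, $|\cdot|$ is the Hermitian norm and the dot product is bilinear.

### 2.2 Time

For a trajectory on $[0,T]$, define

$$\ell=\int_0^T\frac{dt}{h\sqrt r},\qquad h_*=\min\Big(1,\ \min_t h\Big). \tag{1}$$

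We call the running value of this integral the *altitude anomaly*. It is a Sundman-type time. It advances by about one when a spacecraft at circular speed travels a distance equal to its altitude.

## 3. High-fidelity model and propagator

### 3.1 Modelling of the forces

#### 3.1.1 Assumptions

The equation of motion is

$$\ddot x=f(t,x,\dot x)=\nabla U(x)+g(t,x,\dot x).$$

Here $U$ is the lunar potential. The term $g$ collects the third bodies, the Earth's harmonics, radiation pressure, albedo, relativity and the rotation of the frame.

Fix $B\ge1$ and $r_{\max}>1$. Let $\mathcal D$ be the set of real states with $0\le t\le T$, $1<r\le r_{\max}+1$ and $\sqrt r\,|v|\le B$. We make two assumptions.

**(H1)** $U$ is harmonic for $r>1$, vanishes at infinity, and satisfies
$$\|U\|:=\sup_{r>1}r^3|\nabla^2U|\le B^2/40,$$
where $|\nabla^2U|$ is the operator norm of the Hessian.

**(H2)** About each $(t,x,v)\in\mathcal D$, the function $g$ extends holomorphically, with $|g|\le B^2/(2r^2)$, to
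$$|t'-t|\le r^{3/2}/B,\qquad |x'-x|\le r/4,\qquad |v'-v|\le B/\sqrt r.$$

With analytic ephemerides, the forces of [1] satisfy these assumptions for a suitable $B$, well away from the Earth and between shadow crossings. The location of the crossings is not treated here.

A trajectory is *admissible* if $1<r\le r_{\max}$ and $\sqrt r\,|\dot x|\le B/2$ throughout. The letters $c$ and $C$ denote positive constants depending only on $B$ and $r_{\max}$. Arithmetic is exact, and a *call* is one evaluation of $\nabla U$ at a real point.

#### 3.1.2 Complex extension of the lunar field

Integrating (H1) from infinity gives $|\nabla U|\le\|U\|/(2r^2)$ and $|U|\le\|U\|/(2r)$. On the real ball of radius $h/2$ about $x$, we therefore have $|\nabla U|\le2\|U\|/r^2$.

Rescale that ball to the unit ball. Its Poisson kernel is
$$\frac{1-\zeta\cdot\zeta}{((\zeta-\omega)\cdot(\zeta-\omega))^{3/2}},\qquad |\omega|=1.$$
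For complex $|\zeta|\le1/2$ and $a=|\mathrm{Re}\,\zeta|$,
$$\mathrm{Re}\,(\zeta-\omega)\cdot(\zeta-\omega)\ge(1-a)^2-(\tfrac14-a^2)\ge\tfrac14 .$$
The kernel is thus holomorphic there, with modulus at most 10. Together with (H2), this shows that $f$ is holomorphic and

$$|f|\le \frac{B^2}{r^2}\quad\text{on}\quad |t'-t|\le \frac{r^{3/2}}B,\quad |x'-x|\le \frac h4,\quad |v'-v|\le \frac B{\sqrt r}. \tag{2}$$

On $\mathcal D$, assumptions (H1) and (H2) bound $f$ and its first derivatives by $C$. By (2), its second derivatives are at most $C/h^2$.

#### 3.1.3 Truncation degree

Expand $\nabla U=\sum_m r^{-m-1}G_m$, where the components of $G_m$ are spherical harmonics of degree $m$. In the mean-square norm on the sphere,
$$\sum_m\|G_m\|_2^2\le\|U\|^2/4,\qquad |G_m|\le\sqrt{2m+1}\,\|G_m\|_2.$$

Truncating $U$ at degree $N$ removes the terms with $m\ge N+2$. For these, $2m+1\le(2N+5)(m-N-1)$. The Cauchy–Schwarz inequality and $1-r^{-2}\ge h/r$ give

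$$|\nabla U-\nabla U_{\le N}|\le\frac{\|U\|\sqrt{2N+5}}{2h\,r^{N+2}}. \tag{3}$$

Each call below may use the least degree for which (3) meets its tolerance.

### 3.2 Considerations on implementation

#### 3.2.1 Step size

From a state $(t_0,x_0,v_0)\in\mathcal D$ with radius $r$ and altitude $h$, take the step

$$\tau=\frac{h\sqrt r}{16B}, \tag{4}$$

shortened if it would pass $T$. Put $u=B/\sqrt r$ and
$$t=t_0+\tau s,\qquad x=x_0+\tfrac h4\xi,\qquad v=v_0+u\nu,\qquad \varphi=r^2f/B^2.$$
Write $Y=(\xi,\nu)$, with norm $|Y|=\max(|\xi|,|\nu|)$.

By (2), $\varphi(s,Y)$ is holomorphic and bounded by 1 for $|s|\le3$ and $|Y|\le1$. For $|Y|\le1/2$, Cauchy's estimates bound its first and second directional derivatives in $Y$ by 2 and 8.

Given a scaled acceleration $b(s)$, let $Y[b]$ solve
$$\xi'=\alpha(v_0/u+\nu),\qquad \nu'=\beta b,\qquad Y(0)=0,$$
where $\alpha=4\tau u/h\le1/4$ and $\beta=\tau B/r^{3/2}\le1/16$. With $\|\cdot\|_2$ the norm of $L^2(0,1)$,

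$$\max_{[0,1]}|Y[b]-Y[\hat b]|\le\|b-\hat b\|_2/16. \tag{5}$$

The exact acceleration solves $b_*=\varphi(s,Y[b_*])$. On $|s|\le3$, the Picard iterates starting from zero satisfy $|b|\le1$ and $|Y[b]|\le3/4+9/128<1$, so they converge. Hence $b_*$ is holomorphic and bounded by 1 on this disc. On $[0,1]$ we have $|Y[b_*]|\le33/128$.

The disc contains the Bernstein ellipse of $[0,1]$ with parameter 8. The $j$-th Chebyshev coefficient of $b_*$ is therefore at most $2\cdot8^{-j}$ [14], and a polynomial of degree below $n$ approximates $b_*$ uniformly within $\frac{16}7 8^{-n}$.

Let $s_1,\dots,s_n$ be the Gauss–Legendre nodes and $I_n$ the interpolation operator. Exactness of the quadrature gives

$$\|\pi\|_2\le\max_j|\pi(s_j)|\qquad(\deg\pi<n). \tag{6}$$

It follows that $\|b_*-I_nb_*\|_2\le5\cdot8^{-n}$.

#### 3.2.2 One Newton stage

Suppose a real polynomial $b$ satisfies $\|b-b_*\|_2\le e\le1$. Set $\eta=e/16$, and choose $n$ with $8^{-n}\le e^2/32$. A stage has three parts.

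1. At $Y_j=Y[b](s_j)$, compute $\varphi(s_j,Y_j)$ with error at most $\eta^2$. Call the result $\varphi_j$.
2. Form a forward-difference Jacobian $J_j$, with increment $\eta$ in each of the six coordinates and the same tolerance.
3. Solve the following linear system for a polynomial $b^+$ of degree below $n$:
$$b^+(s_j)=\varphi_j+J_j\big(Y[b^+](s_j)-Y_j\big),\qquad j=1,\dots,n. \tag{7}$$

Velocity increments need no new gravity value, so the stage uses $4n$ calls.

All evaluation points satisfy $|Y|\le33/128+2\eta<1/2$. Each column of $J_j$ has error at most $4\eta+2\eta$. The sum of the absolute coordinates of $Y$ is at most $2\sqrt3\,|Y|$. Hence
$$\|J_j-D_Y\varphi\|\le21\eta,\qquad \|J_j\|\le4.$$
By (5) and (6), system (7) is the fixed-point equation of a contraction with factor $1/4$. It has a unique solution.

Let $e^+=\|b^+-b_*\|_2$ and $Y_j^*=Y[b_*](s_j)$. Then
$$(b^+-b_*)(s_j)=J_j\big(Y[b^+](s_j)-Y_j^*\big)+\big[\varphi_j+J_j(Y_j^*-Y_j)-\varphi(s_j,Y_j^*)\big].$$
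Since $|Y_j^*-Y_j|\le\eta$, the bracket is at most $(1+21+4)\eta^2$. By (6),
$$e^+\le \tfrac14e^++26\eta^2+5\cdot8^{-n},\qquad\text{so}\qquad e^+\le \tfrac12e^2. \tag{8}$$

#### 3.2.3 Doubling the precision

To obtain $L\ge1$ bits, put
$$m=\lfloor\log_2L\rfloor+1,\qquad L_m=L,\qquad L_{k-1}=\lfloor L_k/2\rfloor,$$
so that $L_0=0$. Start from $b=0$. Stage $k$ uses $e=2^{-L_{k-1}}$ and $n=\lceil(2L_{k-1}+5)/3\rceil$. By (8), it ends with error at most $2^{-L_k}$.

Since $n\le(L_k+7)/3$ and $\sum L_k\le2L$, one step uses at most

$$(8L+28m)/3\le12L\quad\text{calls}. \tag{9}$$

The linear systems take $O(L^3)$ further operations, independently of the harmonic degree.

Joining the steps gives a $C^1$ piecewise polynomial $\tilde x$. Its *defect* is $\ddot{\tilde x}-f(t,\tilde x,\dot{\tilde x})$. On each step, (5) gives $\|b-\varphi(\cdot,Y[b])\|_2\le\frac98 2^{-L}$. With $L=\lceil\log_2(2B^2/\delta)\rceil$, the mean norm of the defect on each step is thus at most $\delta$.

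During a step, $h$ and $r$ grow by a factor of at most $9/8$. A full step therefore advances the anomaly of $\tilde x$ by at least $1/(20B)$. There are at most $1+20B\,\ell(\tilde x)$ steps.

#### 3.2.4 Global error

Let $x$ be an admissible trajectory for a potential $U_0$, with state transition matrix $\Phi$. Let $\kappa$ be any number with
$$\kappa\ge(1+T)\max_{s\le t}\|\Phi(t,s)\|.$$
The value $(1+T)e^{CT}$ is always valid, at any altitude. Put
$$\sigma_*=c_*h_*^2/\kappa^2,$$
where $c_*\le1/12$ is a small constant depending only on $B$ and $r_{\max}$.

Let $U$ satisfy (H1) and $\|U-U_0\|\le\sigma\le\sigma_*$. Let $\tilde x$ have the same initial state as $x$. Suppose the norm of its defect for $U$ has integral at most $\delta T$, where $\delta\le\sigma_*$. The corresponding integral for $U_0$ is at most $(\delta+\sigma/2)T$.

Let $E_0$ be the distance between the states of $\tilde x$ and $x$. While $E_0\le ch_*$, the segment between them lies in $\mathcal D$. Variation of constants then gives
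$$E_0\le\kappa(\delta+\sigma/2)+C\kappa h_*^{-2}\max E_0^2.$$
For small $c_*$, continuity yields

$$E_0\le\kappa(2\delta+\sigma)\le h_*/4\quad\text{on }[0,T]. \tag{10}$$

In particular, the algorithm never leaves $\mathcal D$, and $\ell(\tilde x)\le2\ell$.

Estimate (10) also applies, with $\delta=0$, to the exact trajectory $x_U$ for $U$. Between the states of $\tilde x$ and $x_U$, the Jacobian of $f$ differs from the reference Jacobian by at most
$$\sigma+C\kappa\sigma_*h_*^{-2}\le1/(2\kappa).$$
Their distance $E$ thus satisfies $E\le\kappa\delta+\frac12\max E$, so $E\le2\kappa\delta$.

### 3.3 Summary of the propagator

Taking $\delta=\varepsilon/(2\kappa)$ proves the first result.

**Theorem 1.** *Let $U_0$ have an admissible trajectory, with $\ell$, $\kappa$ and $\sigma_*$ as above. Let $0<\varepsilon\le\kappa\sigma_*$. For every $U$ satisfying (H1) and $\|U-U_0\|\le\sigma_*$, NADIR returns position and velocity within $\varepsilon$ at all times in $[0,T]$. Its number of calls is at most*
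$$12\,(1+40B\ell)\,\big\lceil\log_2(4B^2\kappa/\varepsilon)\big\rceil .$$

## 4. Assessment against all propagators

### 4.1 Process of assessment

Fix an admissible trajectory $x$ for $U_0$ and a number $\sigma$ such that

$$\ell\ge1,\qquad \sqrt r\,|\dot x|\ge1/B,\qquad 0<\sigma\le\sigma_*,\qquad \|U_0\|+\sigma\le B^2/40. \tag{11}$$

A competing propagator knows $g$, $U_0$ and the initial state. It also knows that $\|U-U_0\|\le\sigma$. It learns about $U$ through *measurements*, which are arbitrary real linear functionals of $U$. Examples are an acceleration component, a derivative of any order, a harmonic coefficient, or an entry of a precomputed interpolation table. One call counts as three measurements.

Measurements may be chosen adaptively and at random, by measurable rules. All other computation is free.

Let $M(\varepsilon)$ be the least number of measurements with which, for every such $U$, the root mean square position error on $[0,T]$ is at most $\varepsilon$ with probability at least $2/3$. We treat two cases together:

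- **Case (a).** The path has finitely many self-intersections: $x(t)=x(t')$ for only finitely many pairs $t<t'$. Put $\ell'=\ell$.
- **Case (b).** No such condition is imposed. Put $\ell'=\ell/(1+T)$.

An integer $n$ will be chosen in terms of $\varepsilon$. The symbol $\Gamma\ge1$ denotes a quantity that may depend on the trajectory and may grow from line to line, but does not depend on $n$ or $\varepsilon$. In case (b), it always satisfies $\Gamma\le(C(1+T)/h_*)^C$.

### 4.2 Passes and clusters

Let $t_i$ be the time at which the anomaly equals $i-\frac12$, for $1\le i\le\lfloor\ell\rfloor$. Call $x(t_i)$ a *mark*, and let $h_i$ be its altitude. Its *pass* is the arc $|t-t_i|\le\tau_i$, with $\tau_i$ given by (4).

By Section 3.2.1, $x$ is holomorphic on the complex disc $|t-t_i|\le\tau_i$ and stays within $h_i/4$ of the mark. Each half of a pass advances the anomaly by less than $1/2$. The passes therefore occupy disjoint subintervals of $[0,T]$.

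Fix a small constant $\rho_0\le1/15$. Repeatedly choose an unassigned mark $p$, and assign to it all unassigned marks within distance $\rho_0h(p)$. This produces *clusters* whose centres satisfy $|p_a-p_b|>\rho_0\min(h_a,h_b)$.

Let $D\ge1$ be a constant, fixed in Section 4.4. If $|p_a-p_b|<D\sqrt{h_ah_b}$, the ratio of the two altitudes is at most $(D+1)^2$. By volume packing, each centre has at most $C$ such neighbours. Colour this neighbour graph with $C+1$ colours, and keep the colour containing the most marks. We retain $K$ clusters, with at least $c\ell$ marks in total, such that

$$|p_a-p_b|\ge D\sqrt{h_ah_b}\qquad(a\ne b). \tag{12}$$

Each cluster has at most $C(1+T)$ marks. To see this, note that the speed is at least $c$ and the acceleration at most $C$. So $[0,T]$ splits into at most $C(1+T)$ intervals, on each of which the velocity in some fixed direction stays above $c$. In each interval, the trajectory spends time at most $Ch_a$ within distance $h_a$ of $p_a$. Each pass of the cluster spends time at least $ch_a$ there.

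In case (b), keep only one pass per cluster. In both cases, at least $c\ell'$ passes remain.

### 4.3 Fields attached to one cluster

We now build harmonic fields that are concentrated near one cluster and are detectable along its passes. The number of independent fields will be proportional to the number of passes, however close together these lie.

#### 4.3.1 Inverted coordinates

Let the cluster have centre $p$ and altitude $h$. Put
$$e_1=\frac p{|p|},\qquad q=(1-\min(h,1))\,e_1,\qquad X(x)=|p-q|\,\frac{x-q}{(x-q)\cdot(x-q)}.$$
Then $X(p)=e_1$ and $h\le|p-q|\le2h$. Outside the Moon, $|x-q|\ge\min(h,1)$, so

$$|X(x)|\le C,\qquad |X(x)|\le Ch/|x-p|. \tag{13}$$

Write the passes as $X_j(s)=X(x(t_j+hs))$, for $|s|\le c_0=1/(32B)$. On this disc $|x-p|\le h/3$, so the denominator of $X$ has modulus at least $\frac29|p-q|^2$. Hence $X_j$ is holomorphic and
$$|X_j|\le6,\qquad |X_j'(0)|\ge c,\qquad |X_j(0)-e_1|\le C\rho_0.$$
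For real $s$ we also have $|X_j(s)|\ge3/4$.

Choose a constant $c_1\le c_0/2$ such that $|X_j'(s)-X_j'(0)|\le|X_j'(0)|/4$ on $|s|\le c_1$. Each $X_j$ is injective on that disc.

Complete $e_1$ to an orthonormal frame, and set
$$z=X\cdot(e_1+ie_2),\qquad w=X\cdot(e_1-ie_2),\qquad y=X\cdot e_3.$$
Call pass $j$ *good* if $|z(X_j'(0))|\ge|X_j'(0)|/\sqrt2$.

For a good pass, the derivative of $z(X_j(s))$ on $|s|\le c_1$ differs from its value at 0 by at most half the modulus of that value. For small $\rho_0$, this function therefore has a holomorphic inverse $s_j(z)$ on a fixed disc $|z-1|\le2\rho$, with $\rho\ge c$. Put $y_j(z)=y(X_j(s_j(z)))$.

#### 4.3.2 Choice of the frame

We need the functions $y_j$ to be pairwise distinct. There is nothing to prove in case (b).

In case (a), take $i\ne j$. Choose a real point $Q=X_i(s_*)$, with $|s_*|\le\rho_0$, that is not on pass $j$. For small $\rho_0$, we have $|s_*|\le c_1$ and $|z(Q)-1|\le2\rho$ in every frame.

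Put $V(s)=X_j(s)-Q$. The function $V\cdot V$ is positive for real $s$, so it has finitely many zeros in $|s|\le c_1$. The vector $V$ itself never vanishes there. Indeed, if $X_j(s)$ is real, then $X_j(\bar s)=X_j(s)$, and injectivity forces $s$ to be real.

Suppose both passes are good and $y_i\equiv y_j$. At $s=s_j(z(Q))$ we then have $z(V)=y(V)=0$. So $V$ is a nonzero multiple of $e_1+ie_2$, and $V\cdot V=0$. This allows only finitely many vectors $e_2$.

Choose the frame so that neither $e_2$ nor $e_3$ is among these exceptions, for any pair of passes. Every pass is good for $(e_1,e_2,e_3)$ or for $(e_1,e_3,-e_2)$. Use a frame in which at least half are good. Discard the other passes, and let $k$ be the number retained.

#### 4.3.3 Harmonic polynomials

For a vector $F=(F_0,\dots,F_{k-1})$ of complex polynomials, define

$$P_F=\sum_{d=0}^{k-1}\ \sum_{m=0}^{\lfloor d/2\rfloor}\frac{(-w/4)^m}{m!}\,\frac{d!}{(d-2m)!}\,y^{d-2m}\,F_d^{(k-m)}(z). \tag{14}$$

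The Laplacian is $4\partial_z\partial_w+\partial_y^2$. Its first part applied to term $m$ cancels its second part applied to term $m-1$, and the end terms vanish. Hence $P_F$ is harmonic.

On pass $j$,

$$P_F\big(X_j(s_j(z))\big)=\sum_{d=0}^{k-1}y_j(z)^dF_d^{(k)}(z)+(\text{terms with lower derivatives}). \tag{15}$$

Together these $k$ equations form a linear differential system for $F$, with holomorphic coefficients. Its leading matrix is a Vandermonde matrix, whose determinant is not identically zero by Section 4.3.2. Choose a circle $\mathcal C$ centred at 1, with radius in $[\rho,2\rho)$, on which this determinant has no zero. Fix $z_0\in\mathcal C$.

For $n\ge k$, let $\mathcal F$ be the space of all $F$ whose components

- are combinations of $z^{2n},\dots,z^{4n-1}$, and
- vanish to order at least $k$ at $z_0$.

Then $kn\le\dim\mathcal F\le2kn$. Let $|F|$ be the Euclidean norm of the coefficients. Every term of (14) contains the factor $z^n$. So, for complex $|X|\le C$,

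$$|P_F(X)|\le\Gamma C^n|X|^n|F|. \tag{16}$$

#### 4.3.4 Size along the passes

Put $G_j(s)=P_F(X_j(s))$. Apply Gronwall's inequality to (15) along $\mathcal C$, starting from the zero initial data at $z_0$. This gives
$$\max_{\mathcal C}|F(z)|\le\Gamma\max_j\max_{|s|\le c_0/2}|G_j|.$$
In case (b), the system is simply $F_0'=G_1\circ s_1$, and this factor $\Gamma$ is a constant.

Cauchy's estimates about $z=1$ and the binomial formula give $|F|\le\Gamma C^n\max_{\mathcal C}|F(z)|$.

Next, for some absolute $\theta\in(0,1)$, every $G$ holomorphic on $|s|\le c_0$ satisfies
$$\max_{|s|\le c_0/2}|G|\le C\,\|G\|_{L^2(-c_0,c_0)}^{\theta}\Big(\max_{|s|\le c_0}|G|\Big)^{1-\theta}.$$
On the real segment $[-c_0/2,c_0/2]$, this holds with exponent $2/3$ by Cauchy's bound on $G'$. The two-constants theorem [15], applied to the disc slit along that segment, extends it to $|s|\le c_0/2$.

Combining these three estimates with (16) gives
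$$|F|\le\Gamma C^n\Big(\max_j\|G_j\|_{L^2}\Big)^\theta|F|^{1-\theta}.$$
After enlarging $\Gamma$ and $C$,

$$\max_j\|G_j\|_{L^2}\ge\Gamma^{-1}C^{-n}|F|. \tag{17}$$

The number and spacing of the passes affect only $\Gamma$. They do not affect the exponential rate.

#### 4.3.5 Return to physical space

The Kelvin transform $W_F(x)=|X(x)|\,P_F(X(x))$ is harmonic for $x\ne q$ and vanishes at infinity [16].

The interior derivative estimate on the ball of radius $|x-q|/2$, together with (16), gives
$$|\nabla^2W_F(x)|\le\Gamma C^n|F|\,|x-q|^{-3}.$$
Since $r\le2|x-q|/h_*$, this yields $\|W_F\|\le\Gamma C^n|F|$.

Let $I$ be the union of the retained intervals $|t-t_j|\le c_0h$. Divide $W_F$ by a suitable factor $\Gamma C^n$. By (13), (16) and (17), there is a constant $\Lambda\ge2$, depending only on $B$ and $r_{\max}$, such that

$$\|W_F\|\le|F|,\qquad |W_F(x)|\le\Big(\frac h{|x-p|}\Big)^n|F|,\qquad \|W_F\circ x\|_{L^2(I)}\ge\frac{|F|}{\Gamma\Lambda^n}. \tag{18}$$

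Neither $\Lambda$ nor $\rho_0$ depends on $D$.

### 4.4 Combining the clusters

Set $D=6\Lambda$, and index the objects of Section 4.3 by the cluster $a$. A field attached to a high cluster may be large on a low cluster beneath it. We handle this with a determinant.

For $F=(F_a)\in\bigoplus_a\mathcal F_a$, let $W=\sum_aW_{F_a}$. Project $W\circ x|_{I_a}$ orthogonally onto the image of $\mathcal F_a$ in $L^2(I_a)$, and identify that image isometrically with $\mathcal F_a$. This defines a square block matrix $A=(A_{ab})$ of order $m$, where $c\ell'n\le m\le2\ell n$. The sets $I_a$ are disjoint, so

$$|AF|\le\|W\circ x\|_{L^2(0,T)}\le S|F|,\qquad S=\sqrt{K(1+T)}. \tag{19}$$

For $a\ne b$ we have $|p_a-p_b|\ge h_a/2$. This follows from the altitude difference if $h_b\le h_a/2$, and from (12) otherwise. Hence $|x(t)-p_b|\ge|p_a-p_b|/3$ on $I_a$. By (12) and (18),
$$(h_a/h_b)^{n/2}\,\|A_{ab}\|\le\sqrt T\,(2\Lambda)^{-n}.$$

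The matrix with blocks $(h_a/h_b)^{n/2}A_{ab}$ is similar to $A$. Its diagonal blocks have singular values at least $\Gamma^{-1}\Lambda^{-n}$. If $2^n\ge2K\sqrt T\,\Gamma$, all its singular values are therefore at least $s_0=1/(2\Gamma\Lambda^n)$. It follows that $|\det A|\ge s_0^m$.

Every singular value of $A$ is at most $S$. At least half of them must then be at least $s_0^2/S$, since otherwise their product would be smaller than $s_0^m$.

Restrict $F$ to the span of the corresponding right singular vectors, and impose the single condition $W(x(0))=0$. Then
$$|W(x(t))|\le BT\max_{t'}|\nabla W(x(t'))|,\qquad \|W\|\le\sqrt K\,|F|.$$
Now use (19), divide $W$ by $\sqrt K$, and enlarge $\Gamma$ and $\Lambda$. Whenever $2^n\ge\Gamma$, we obtain a complex Euclidean space $Z$ of dimension $d$ and a linear family of harmonic functions $W_\zeta$, $\zeta\in Z$, such that

$$c\ell'n\le d\le2\ell n,\qquad \|W_\zeta\|\le|\zeta|,\qquad \max_t|\nabla W_\zeta(x(t))|\ge\chi|\zeta|, \tag{20}$$

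where $\chi=\Gamma^{-1}\Lambda^{-n}$.

### 4.5 Indistinguishable fields

Suppose a propagator meets the requirement of Section 4.1 with $M<d$ measurements. Draw $\zeta$ as a standard Gaussian vector in $Z$, viewed as a real space of dimension $2d$. Set
$$U_\zeta=U_0+\lambda\,\mathrm{Re}\,W_\zeta,\qquad \lambda=\frac{\sigma\chi}{20\sqrt d}.$$
By Markov's inequality, $|\zeta|\le20\sqrt d$ with probability at least $199/200$. In that event $\|U_\zeta-U_0\|\le\sigma\chi$. On other inputs, stop the propagator after $M$ measurements.

Condition on its random choices and on the values it has measured. Let $\mathcal N\subset Z$ be the common kernel of the measurements. Conditioning on one measurement at a time shows that the component of $\zeta$ in $\mathcal N$ is still a standard Gaussian vector.

The complex space $\mathcal N\cap i\mathcal N$ is nonzero because $M<d$. Choose a unit vector $e$ in it. By (20), after replacing $e$ by $ie$ if necessary,
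$$\max_t|\nabla\mathrm{Re}\,W_e(x(t))|\ge\chi/\sqrt2.$$

Let $\gamma$ be the real coordinate of $\zeta$ along $e$, and put $\zeta'=\zeta-2\gamma e$. This reflection preserves the conditional distribution and the output of the propagator. It also preserves the event
$$\mathcal G=\{|\zeta|\le20\sqrt d,\ \ |\gamma|\ge1/10\}.$$

On $\mathcal G$, estimate (10) places the trajectories $x_\zeta$ and $x_{\zeta'}$ within $\kappa\sigma\chi\le\chi/4$ of $x$. Since $\|W_e\|\le1$,

$$\max_t\big|\nabla(U_\zeta-U_{\zeta'})(x_\zeta(t))\big|\ge2|\gamma|\lambda\,\frac\chi4\ge\frac{\sigma\chi^2}{400\sqrt d}. \tag{21}$$

Suppose the common output is accurate for both fields. Then $\Delta=x_\zeta-x_{\zeta'}$ satisfies $\|\Delta\|_{L^2}\le2\varepsilon\sqrt T$. Differentiating the equations of motion gives $|\Delta^{(3)}|\le C$. Comparing $\Delta$ with its quadratic Taylor polynomial on intervals of length $l\le\min(1,T)$ yields
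$$|\Delta|+|\dot\Delta|+|\ddot\Delta|\le C\big(l^{-5/2}\|\Delta\|_{L^2}+l\big).$$
Take $l=\varepsilon^{2/7}$. This is allowed when $l\le h_*$, because $\ell\ge1$ implies $T\ge h_*$. Subtracting the two equations of motion now gives

$$\max_t\big|\nabla(U_\zeta-U_{\zeta'})(x_\zeta(t))\big|\le C(1+T)\,\varepsilon^{2/7}. \tag{22}$$

Choose
$$n=\Big\lfloor\frac{\log(1/\varepsilon)}{21\log\Lambda}\Big\rfloor.$$
The right side of (21) is at least $\sigma\Lambda^{-3n}/\Gamma\ge\sigma\varepsilon^{1/7}/\Gamma$. If $\varepsilon\le(\sigma/\Gamma)^C$, then $2^n\ge\Gamma$ and $l\le h_*$, and (21) contradicts (22).

So on $\mathcal G$ the propagator succeeds for at most one of $\zeta$ and $\zeta'$. The probability that it succeeds and $\mathcal G$ occurs is therefore at most $1/2$.

On the other hand, $\Pr(|\gamma|<1/10)<0.08$. The accuracy requirement makes the same probability at least $\frac23\cdot\frac{199}{200}-0.08>\frac12$. This contradiction proves $M(\varepsilon)\ge d\ge c\ell'\log(1/\varepsilon)$.

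### 4.6 Sum up of the two bounds

We have $\sigma\le h_*^2/(12\kappa^2)$ and $\kappa\ge1+T$. In case (b), this gives $\Gamma\le\sigma^{-C}$. It also gives $\log(\kappa/\varepsilon)\le2\log(1/\varepsilon)$ whenever $\varepsilon\le\sigma$. Combining Section 4.5 with Theorem 1 proves the main result.

**Theorem 2.** *Assume (H1), (H2) and (11) for an admissible trajectory. There are constants $c,C>0$, depending only on $B$ and $r_{\max}$, with the following properties.*

*(a) If the path has finitely many self-intersections, then for all sufficiently small $\varepsilon$,*
$$c\,\ell\log(1/\varepsilon)\le M(\varepsilon)\le C\,\ell\log(1/\varepsilon).$$

*(b) Without that condition, for every $\varepsilon\le\sigma^C$,*
$$\frac{c\,\ell}{1+T}\log(1/\varepsilon)\le M(\varepsilon)\le C\,\ell\log(1/\varepsilon).$$

*NADIR attains both upper bounds deterministically, using acceleration values only.*

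Part (a) covers any number of revolutions, with a threshold on $\varepsilon$ that depends on the trajectory and on $\sigma$. Part (b) gives an explicit form for the threshold. For bounded $T$, with $\kappa=(1+T)e^{CT}$ and $\sigma=\sigma_*$, it is polynomial in the minimum altitude.

## 5. Mission design

Theorem 2 reduces the cost of propagating a candidate orbit, up to constant factors, to the number $\ell$. We now restore physical units.

Consider a Keplerian ellipse with semi-major axis $a$, perilune altitude $h_p$ and apolune altitude $h_a$. Put $H=\sqrt{h_ph_a}$. In terms of the eccentric anomaly $E$, one revolution has
$$\ell=\int_0^{2\pi}\frac{\sqrt{ar}}{r-R}\,dE,\qquad \int_0^{2\pi}\frac{dE}{r-R}=\frac{2\pi}H.$$
The inequality $r\ge R+h_p$ gives a lower bound, and the Cauchy–Schwarz inequality gives an upper bound:

$$\frac{2\pi\sqrt{a(R+h_p)}}H\le\ell\le\frac{2\pi\sqrt{a(R+H)}}H. \tag{23}$$

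The cost per digit of accuracy thus grows like $1/h$ as a circular orbit is lowered. It grows only like $h_p^{-1/2}$ when the perilune alone is lowered.

The table uses $R=1738$ km and the apsides quoted in [1], read as altitudes. The first three rows apply (23) to an ellipse with the same apsides, which is only indicative for the NRHO. The last row bounds (1) directly over 14 days.

| Orbit | Altitudes (km) | $\ell$ per revolution |
|---|---|---|
| LLO (LRO) | 60 to 130 | about 130 |
| Elliptical (Clementine) | 415 to 2,939 | 15 to 18 |
| NRHO (CAPSTONE) | 1,638 to 69,083 | 6 to 13 |
| DRO (Artemis I) | 70,100 to 94,800 | 2.8 to 4.6 |

## 6. Conclusion

This study replaces HALO's empirical choices of step, order and harmonic degree by rules with a proved global error bound. The number of gravity evaluations is of order $\ell\log(1/\varepsilon)$. Under the hypotheses of Theorem 2, this order cannot be improved by adaptivity, randomization, high derivatives or precomputed linear tables.

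The results have three limits:

- The guarantee is relative to the force model. It does not remove the modelling and orbit determination errors that enter comparisons with flown trajectories.
- The constants are conservative and NADIR has not been implemented. No gain in running time at double precision is claimed.
- The lower bound concerns the whole trajectory and fields with no fixed maximum degree. A model of fixed degree $N$ can always be read in $(N+1)^2$ measurements. The cost of computing only the final state is not settled here.
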